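# Figure-Eight Resonances of Three Quantum Particles: Spectrum, Selection Rules and Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three equal masses attracting as $-1/r$ can follow a stable figure-eight orbit, which has been predicted to leave a Rydberg series in the quantum spectrum. We prove that it produces infinite series of resonances of the full three-body Hamiltonian in three dimensions, and we find their asymptotic energies. The spectrum differs from the predicted one: it has two vibrational quantum numbers, a selection rule modulo six, and the fine structure of an asymmetric top. The widths are $O(n^{-40})$ in every series, and smaller than any power of $1/n$ for all vibrational quantum numbers outside a set of density zero. The proof uses existing computer-assisted results on the classical orbit and needs no Diophantine assumption.

---

Three quantum particles can hold together in ways that have no two-body counterpart. For short-range forces the best-known example is the Efimov trimer [1]. For long-range forces a stable classical orbit can organize the spectrum, as semiclassical and numerical studies of helium show [2]. Fisher, Ogunnaike and Levitov [3] proposed that bosons in a Fermi sea, which attract as $-\alpha/r$ at short distances, could realize the figure-eight orbit [4]. Using a trace formula with unit stability factor and an assumed Maslov index, they found $E_n=-C\alpha^2m/4\hbar^2n^2$, with $C\approx34$ and $n=1,4,7,\dots$ for bosons. The classical orbit is now well understood [5–9], but we know of no proof that it supports quantum resonances.

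Here we give such a proof and correct the spectrum. We set $\hbar=m=\alpha=1$ and remove the center of mass:

$$H=-\tfrac12\Delta+V,\qquad V=-\sum_{i<j}\frac1{r_{ij}},\qquad\text{on }L^2(\mathbb R^6).\tag{1}$$

The figure-eight levels carry an integer $n$ and two nonnegative integers $k=(k_1,k_2)$:

$$E_i=-\frac{C}{4N^2}+\frac{b(k)+\lambda_i}{N^4}+O(N^{-5}),\qquad N=n+\nu_1(k_1+\tfrac12)+\nu_2(k_2+\tfrac12),\tag{2}$$

$$C\approx34.585,\qquad\nu_1\approx1.298093,\qquad\nu_2\approx3.991577.$$

Here $b$ is a real quadratic polynomial, and the $\lambda_i$ are levels of the top

$$H_{\rm top}=A_xJ_x^2+A_yJ_y^2+A_zJ_z^2.\tag{3}$$

Neither $b$ nor the constants $A_a$ depend on angular momentum or statistics.

Symmetry decides which levels occur. The orbit $q(t)$ has period $T$ and lies in the $xy$ plane with its long axis along $x$. It obeys

$$q(t+\tau)=g\,q(t),\qquad\sigma q(t)=q(t),\qquad\tau=T/6,$$

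where $g$ is a cyclic permutation combined with a half-turn about $y$, and $\sigma$ is the mirror $z\to-z$. A symmetry type is an irreducible representation $\varrho$ of $O(3)\times S_3$ on a space $\mathsf V$, with angular momentum matrices $J_a$. The $\lambda_i$ are the eigenvalues of Eq. (3) on

$$\mathsf V_n=\{v:\ \varrho(\sigma)v=v,\ \ \varrho(g)v=e^{2\pi in/6}v\}.\tag{4}$$

For bosons and for spin-polarized fermions, $n$ must therefore be a multiple of three. The lowest angular momenta have the following numbers of multiplets:

| $J^{\rm parity}$ | $0^+$ | $1^-$ | $1^+$ | $2^+$ | $2^-$ |
|---|---|---|---|---|---|
| $n\equiv0 \pmod 6$ | 1 | 1 | 0 | 2 | 1 |
| $n\equiv3 \pmod 6$ | 0 | 1 | 1 | 1 | 1 |

In particular, the basic $0^+$ series has $N\approx2.6448+6j$, in place of the $1+3j$ of Ref. [3].

Precisely, we prove the following. Fix $k$, $\varrho$ and the class of $n$ modulo six, and let $n$ be sufficiently large.

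1. There are orthonormal states $\psi_i$ of type $\varrho$, one for each $\lambda_i$, with $\|(H-E_i)\psi_i\|\le N^{-\gamma}$ and $E_i$ as in Eq. (2). They concentrate on the rotated and relabeled copies of the orbit.
2. If $\operatorname{dist}(N/\sqrt C,\mathbb Z)\ge N^{-1/2}$, then $H$ has resonances $z_i$ of type $\varrho$, counted with multiplicity, with $|z_i-E_i|\le N^{-\gamma}$. The excluded $n$ have density at most $1/50$ in their class, and density zero if $\sqrt C$ is irrational.
3. One may take $\gamma=40$ for every $k$. One may take any $\gamma$ if $k$ lies outside finitely many conics, which depend on $\varrho$. If $1,\nu_1,\nu_2$ are rationally independent, any $\gamma$ is allowed for every $k$.

A resonance is a discrete eigenvalue of the complex-scaled Hamiltonian [10]; a real one has zero width. The condition in statement 2 keeps the level away from the dimer thresholds. Even without it, statement 1 gives $\|e^{-itH}\psi_i-e^{-itE_i}\psi_i\|\le|t|N^{-\gamma}$, while the orbital period is only of order $N^3$.

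Our methods have several sources. Quantization of an isolated stable orbit to all orders is well established [11]. So are superpositions of wave packets over isotropic manifolds [12] and selection rules from discrete symmetries [13]. The passage from approximate eigenstates to resonances follows ideas of Tang, Zworski and Stefanov [14], whose theorems do not cover pair potentials. Three features of the present problem need additional work. The orbit belongs to a family under rotations and crosses the collinear configurations, where the usual body frame is singular. Rational relations between its frequencies cannot be excluded by any finite-precision computation. Finally, the number of open dimer channels grows with $n$.

The dimers also show why Eq. (2) is a statement about high levels. Their energies are $-1/4j^2$, so the continuum of $H$ starts at $-1/4$. With $\mathbf p_{ij}=(\mathbf p_i-\mathbf p_j)/2$, the Hall–Post decomposition [15] gives

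$$H=\sum_{i<j}\Big(\tfrac23\mathbf p_{ij}^2-\frac1{r_{ij}}\Big)\ge-\frac98.$$

The $n=1$ levels of Ref. [3], near $-8.6$ for the eight and $-4.5$ for the circle, therefore cannot exist. The states constructed below lie inside the dimer continuum.

We now list the classical results that we use. They are the only computer-assisted input.

- **(a)** The orbit is collision-free, has zero angular momentum, and has the symmetries above [5]. It is collinear exactly at the times $\tau\mathbb Z$. At period $6.325914$ its energy is $-1.287142$ [9, Secs. 3–4]. Hence $C=4|E|^3T^2/\pi^2\approx34.585$.
- **(b)** At fixed energy and zero angular momentum, modulo rotations, the return map has multipliers $e^{\pm2\pi i\alpha_j}$. Here $\alpha_1=0.29809253$ and $\alpha_2=0.00842272$, to within $10^{-8}$ [6,7]; the full precision matters only for the value $\gamma=40$. The multipliers for the step $\tau$, with $g$ undone, have real parts $0.209865$ and $-0.507619$ [8].
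- **(c)** The torsion matrix in the Birkhoff normal form of this return map is invertible [7].
- **(d)** Let $\operatorname{ind}(\nu)$ be the Morse index of the action on planar variations with $\xi(t+\tau)=e^{2\pi i\nu/6}g\xi(t)$. Then $\operatorname{ind}(1)=1$ and $\operatorname{ind}(2)=0$ [9, Sec. 10].

To define the $\nu_j$, consider the linearized equation $\ddot\xi+V''(q)\xi=0$. Time translation and rotations give four independent solutions $\xi_\mu$, namely $\xi_0=\dot q$ and $\xi_a=e_a\times q$ for $a=x,y,z$. They span an isotropic space, because the angular momentum vanishes. By (b) there are two more solutions with

$$\zeta_j(t+\tau)=e^{2\pi i\nu_j/6}g\,\zeta_j(t),\qquad\operatorname{Im}(\bar\zeta_j\cdot\dot\zeta_j)=1.$$

These are planar. Since the multipliers are distinct and nonreal, all other symplectic products among $\xi_\mu,\zeta_j,\bar\zeta_j$ vanish.

Let $Q(t)$ be the $6\times6$ matrix with columns $\xi_\mu,\zeta_1,\zeta_2$. Every combination $\xi$ of the columns has $\operatorname{Im}(\bar\xi\cdot\dot\xi)\ge0$, so $|\xi-i\dot\xi|^2\ge|\xi|^2+|\dot\xi|^2$. Thus $\det(Q-i\dot Q)$ never vanishes. In a step $\tau$ it is multiplied by $e^{2\pi i(\nu_1+\nu_2)/6}$. So far the $\nu_j$ are defined modulo six, and we may require

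$$2\pi(\nu_1+\nu_2)=\Big[\arg\det(Q-i\dot Q)\Big]_0^T.\tag{5}$$

This condition contains the Maslov index. The remaining freedom, $(\nu_1,\nu_2)\to(\nu_1+6,\nu_2-6)$, only relabels $n$.

The determinant factors into a vertical and a planar part. The vertical block of $Q$ drops rank by one at each of the six collinear times. Each crossing contributes $\pi$, giving three turns in all. For the planar part we use Bott's theory [16]: $\operatorname{ind}(\nu)$ is constant between multipliers, falls by one at $\nu\equiv\nu_j$, and rises by one at $\nu\equiv-\nu_j$ modulo six. The number of turns is $\int_0^3\operatorname{ind}(\nu)\,d\nu$.

By (b), the jumps in $0<\nu<3$ are at $1+\alpha_1$ and $2+\alpha_2$. By (d) and $\operatorname{ind}\ge0$, the successive values of the index are $1,0,1$. Therefore $\nu_1\equiv1+\alpha_1$, $\nu_2\equiv-2-\alpha_2$ and $\nu_1+\nu_2=5+\alpha_1-\alpha_2$, so we may take

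$$\nu_1=1+\alpha_1,\qquad\nu_2=4-\alpha_2.$$

These frequencies satisfy no relation of low order:

$$l\cdot\nu\notin\mathbb Z\qquad\text{for }l\in\mathbb Z^2,\quad0<|l_1|+|l_2|\le350.\tag{6}$$

To check this, take the three integer vectors

$$(u_0,u_1,u_2)=(10329,3079,87),\quad(52477,15643,442),\quad(214420,63917,1806).$$

Their determinant is $1$, and by (b) each has $|u_0\alpha_j-u_j|<0.0026<1/350$. Suppose $l_0+l_1\alpha_1+l_2\alpha_2=0$ with $|l_1|+|l_2|\le350$. Then each $l_0u_0+l_1u_1+l_2u_2$ is an integer of modulus less than one. All three vanish, so $l_0=l_1=l_2=0$.

We turn to the construction of the states. Scale the orbit so that $\oint p\cdot dq=2\pi$, where $p=\dot q$; its energy is then $E_0=-C/4$. Put $h=1/N$ and $\epsilon=h^{1/2}$. A dilation turns $H$ into $h^2P$, with $P=-\frac{h^2}2\Delta+V$. We describe a multiplet of type $\varrho$ by a $\mathsf V$-valued function invariant under all the operators $(U_{g'}\psi)(x)=\varrho(g')\psi(g'^{-1}x)$. Their average over the group is the projector $\Pi$.

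A wave packet moving along the orbit has the form

$$(\Phi_tu)(x)=\epsilon^{-3}e^{i[S(t)+p(t)\cdot(x-q(t))]/h}\,u(y),\qquad y=\frac{x-q(t)}\epsilon,\qquad S(t)=\int_0^t|p|^2dt'.$$

Write $D=-i\partial$, and let $L_a$ be the orbital angular momentum in units of $h$. Differentiation gives

$$\begin{aligned}
(hD_t+P-E_0)\,\Phi_t&=h\,\Phi_t\Big[D_t-\tfrac12\Delta_y+\sum_{j\ge0}\epsilon^jV_{j+2}(t,y)\Big],\\
-\epsilon D_t\,\Phi_t&=\Phi_t\,[\ell_0-\epsilon D_t],\\
\epsilon(L_a+J_a)\,\Phi_t&=\Phi_t\,[\ell_a+\epsilon(L_a+J_a)].
\end{aligned}\tag{7}$$

Here $V_j$ is the Taylor term of degree $j$ of $V$ at $q(t)$, and $\ell_\mu=\xi_\mu\cdot D_y-\dot\xi_\mu\cdot y$. We use only Gaussians times polynomials. For these the series is asymptotic in $L^2$, because the packets are exponentially small at collisions and $V$ is locally square integrable.

Next we pass to a symplectic frame $F(t)$ adapted to the linearized motion. Put $\omega_j=2\pi\nu_j/T$. The real and imaginary parts of $e^{-i\omega_jt}(\zeta_j,\dot\zeta_j)$ define two oscillators, with ladder operators $c_j,c_j^\dagger$. In their symplectic complement the vectors $(\xi_\mu,\dot\xi_\mu)$ span a Lagrangian subspace, and we take them as the directions of four coordinates $s_\mu$. The Lagrangian complements of this subspace form an affine space. By patching and averaging we can choose one smoothly in $t$ and compatibly with $g$ and $\sigma$, which completes the frame.

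Let $\hat F(t)$ be a continuous metaplectic lift of $F(t)$. Then

$$\hat F(t+\tau)=g\hat F(t)\iota_g,\qquad\sigma\hat F(t)=\hat F(t)\iota_\sigma,\tag{8}$$

where $g$ and $\sigma$ act on $y$, the map $\iota_g$ reverses $s_x,s_z$, and $\iota_\sigma$ reverses $s_x,s_y$. Indeed, both identities hold up to a phase by construction. To find the phases, apply $\hat F(t)$ to the oscillator ground state, taken constant in $s$, and pair the result with $e^{-|y|^2/2}$. The Gaussian integral is a nonzero constant times

$$\big[e^{-i(\omega_1+\omega_2)t}\det(Q-i\dot Q)\big]^{-1/2}.$$

By Eq. (5) this is $\tau$-periodic. Both test states are invariant under the maps in Eq. (8), so both phases equal one.

In this frame $\ell_\mu$ becomes $D_\mu=-i\partial/\partial s_\mu$. The quadratic Hamiltonian is independent of $s$, since translations in $s$ solve the linearized equation. It does not couple $s$ to the oscillators, since their subspace is invariant. The brackets in Eq. (7) thus become

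$$\mathcal K=K_0+\tfrac12\sum B_{\mu\mu'}(t)D_\mu D_{\mu'}+O(\epsilon),\qquad\mathcal C_\mu=D_\mu+\epsilon M_\mu,\tag{9}$$

$$K_0=D_t+\sum_j\omega_j\big(c_j^\dagger c_j+\tfrac12\big),$$

with $B$ real. Up to terms quadratic in $s_\mu,D_\mu,c_j,c_j^\dagger$, we have $M_0=-D_t$ and $M_a=J_a$.

Call a profile $u(t)$ *admissible* if

$$\varrho(g)^{-1}\iota_g\,u(t+\tau)=e^{-2\pi iN/6}u(t),\qquad\varrho(\sigma)\iota_\sigma u(t)=u(t).\tag{10}$$

For fixed $k$ and fixed $n$ modulo six, this condition does not depend on $h$. The two symmetry operations on the left commute with $\mathcal K$, and they multiply $\mathcal C_\mu$ by the same sign as $D_\mu$. Define

$$\mathcal Iu=\epsilon^{-2}\int_0^\tau\Pi\,\Phi_t\hat F(t)u(t)\,dt.$$

For admissible $u$ the integrand is $\tau$-periodic, by Eq. (8) and $S(\tau)=2\pi/6$. Total time derivatives therefore integrate to zero. Also $\Pi(L_a+J_a)=0$. Equation (7) now gives

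$$(P-E_0)\,\mathcal Iu=h\,\mathcal I\mathcal Ku,\qquad\mathcal I\mathcal C_\mu u=0.\tag{11}$$

The first relation holds as an asymptotic series. For $\mu=x,y,z$ the second holds for any $u$.

The second relation lets us eliminate the four coordinates $s$ without using a body frame. Take $u=\phi(s)v(t)$, where $\phi=e^{-|s|^2/2}$ and $v(t)$ is a finite combination of oscillator states with smooth coefficients in $\mathsf V$. Write $Iv=\mathcal I(\phi v)$.

Every polynomial times $\phi$ is a unique combination of derivatives $D^\beta\phi$. Expand $\mathcal K(\phi v)$ in this way. In each term with $\beta\ne0$, pull the first factor $D_\mu$ to the left and replace it by $-\epsilon M_\mu$. This rule respects both symmetries, leaves the image under $\mathcal I$ unchanged, and raises the order in $\epsilon$. Repeating it gives

$$(P-E_0)\,Iv\sim h\,I\,(K_0+\epsilon K_1+\epsilon^2K_2+\cdots)\,v.\tag{12}$$

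The $K_j$ are polynomials in $c_j,c_j^\dagger,D_t,J_a$ with smooth $T$-periodic coefficients that do not depend on $\varrho$. They commute with both symmetries. Give $s_\mu,D_\mu,c_j,c_j^\dagger$ weight one, and $D_t,J_a$ weight two. A replacement raises both the order and the weight by one, and a commutator lowers the weight by two. Hence $K_j$ contains only the weights $j+2,j,j-2,\dots$.

We must check that the averaging does not destroy the state. The quantity $\|Iv\|^2$ is $\epsilon^{-4}$ times an integral, over $t,t'$ and $g'$, of the overlap between the packet at $t$ and the $g'$-image of the packet at $t'$. By periodicity we may take $|t'-t|\le\tau/2$. The overlap decays faster than any power of the phase-space distance between the centers, measured in units of $\epsilon$.

If the centers coincide, the shift $t'-t$ preserves the collinear times, so $t'=t$ by (a). Then $g'$ fixes the whole orbit, including its scalene triangles, so $g'=1$ or $\sigma$. These two elements contribute equally, by Eq. (10). Near the identity put $t'=t+\epsilon r_0$, and let $g'$ have rotation vector $\epsilon(r_x,r_y,r_z)$. By Eq. (7) the overlap tends to $\langle u,e^{-i\sum r_\mu D_\mu}u\rangle$. Dominated convergence applies because the $\xi_\mu$ are independent. The integral over $r$ is $(\int\phi)^2\|v(t)\|^2$, and so

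$$\lim_{h\to0}\|Iv\|^2=\text{const}\int_0^\tau\|v(t)\|^2dt,\qquad\text{const}>0.\tag{13}$$

It follows that truncating Eq. (12) before order $m$ leaves an error $O(h\epsilon^m)$. The trivial bound loses a factor $\epsilon^{-2}$, which we recover by expanding two orders further and using Eq. (13).

We now bring the series in Eq. (12) to normal form. Write its terms as monomials $f(t)\,c^{\dagger\beta}c^{\beta'}K_0^l$ times polynomials in $J$. The commutator with $K_0$ acts on $f$ as $D_t+\omega\cdot(\beta-\beta')$, which is invertible apart from at most one Fourier mode. Successive conjugations by $\exp(\epsilon^jY_j)$ therefore turn the series into

$$K_0+\sum_{j\ge1}\epsilon^jZ_j,\qquad[K_0,Z_j]=0,$$

preserving the weights and the symmetries.

By Eq. (6), for $j\le348$ each $Z_j$ is a polynomial in $c_1^\dagger c_1,c_2^\dagger c_2,K_0,J_a$ with constant coefficients. These have even weight, so $Z_1=Z_3=0$. The term $Z_2$ has degree at most two. It is invariant under reversal of $J_x,J_z$ and of $J_x,J_y$, which excludes all linear and mixed terms in $J$. On the kernel of $K_0$, then,

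$$Z_2=b(c_1^\dagger c_1,c_2^\dagger c_2)+H_{\rm top}.\tag{14}$$

Both parts of Eq. (14) have a classical meaning. Each factor $J_a$ arises from a replacement, and $K_1$ contains none. The terms quadratic in $J$ thus come only from the $B$ term of Eq. (9), and

$$2TA_a=\int_0^TB_{aa}(t)\,dt.$$

This is the angle through which the orbit turns about axis $a$ in one period, per unit of a small added angular momentum. Its reciprocal is the slope enclosed in Ref. [9, Sec. 12]. The three slopes are distinct and two are negative, so the top is asymmetric and has two negative moments of inertia.

The quadratic part of $b$ is the classical torsion. To see this, set $J=0$, keep only the highest weight at each order, and treat the variables as commuting. Then $\mathcal K,\mathcal C_0,\mathcal C_a$ become the Taylor series of

$$p_t+\tfrac12|p|^2+V-E_0,\qquad-p_t,\qquad L_a$$

on the extended phase space, in canonical coordinates moving with the orbit. Since $D_\mu\phi=is_\mu\phi$, our elimination restricts the first function to the formal complex submanifold $\{p_t=0,\ L=0,\ p_s=is\}$. There $dp_s\wedge ds=0$, so the remaining variables are canonical coordinates on the phase space reduced at zero angular momentum. The conjugations become canonical transformations, and the result is the Birkhoff normal form. Thus $T$ times the Hessian of $b$ is the torsion matrix, which is invertible by (c).

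We can now read off the levels. The function

$$v(t)=e^{-i\sum_j\omega_j(k_j+1/2)t}\,|k\rangle\otimes v_0$$

lies in the kernel of $K_0$. It satisfies Eq. (10) exactly when $v_0\in\mathsf V_n$, which is the selection rule (4). These functions span a space $\mathcal V$ that is invariant under $Z_j$ for all $j<m$, with $m=349$. If $1,\nu_1,\nu_2$ are rationally independent, this holds for every $m$.

If there is a rational relation, the torsion takes the place of independence. The admissible kernel of $K_0$ then contains other vibrational states $k'$, possibly infinitely many. In a suitable basis $Z_2$ is diagonal on it, with entries $b(k')+\lambda'$, where $\lambda'$ is one of the finitely many levels of $H_{\rm top}$ on $\mathsf V$. Each $Z_j$ changes $k'$ by a bounded amount.

Conjugate $Z_2+\epsilon^2Z_4+\cdots$ once more, order by order, to remove the matrix elements between unequal diagonal entries. All generators are band matrices, so every step is defined on finite combinations. Up to any order $m$, the result couples only states with equal entries whose labels differ by a vector $l$ in a finite set.

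Let $b_c$ be the value of $b$ at its unique critical point, and assume that

$$b(k)-b_c\ne\lambda'-\lambda\quad\text{for all levels }\lambda,\lambda'\text{ of }H_{\rm top}\text{ on }\mathsf V.\tag{15}$$

This excludes the conics of statement 3. The states coupled to $\mathcal V$ lie on finitely many curves $b(k')=b(k)+\lambda-\lambda'$, and by Eq. (15) none of these contains a line. If $k'$ and $k'+l$ both lie on such curves, with $l\ne0$, then the nonconstant affine function $b(k'+l)-b(k')$ takes one of finitely many values. This confines $k'$ to finitely many lines, each meeting each curve at most twice. Only finitely many states are therefore coupled to $\mathcal V$, directly or indirectly. Adding them gives a finite-dimensional invariant space for any prescribed $m$.

In either case, compose $I$ with the truncated conjugations. By Eq. (13) the resulting map $\mathcal J$ on $\mathcal V$ is bounded above and below as $h\to0$, and

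$$(H-h^2E_0)\,\mathcal J=h^4\mathcal J\,[Z_2+O(h)]+O(h^{3+m/2}),$$

where the bracket is a matrix on $\mathcal V$. For trivial $\varrho$, self-adjointness of $H$ shows that $b$ is real. Compress $H$ to the range of $\mathcal J$. Since $Z_2$ is diagonal, the compression has eigenvalues of the form (2), with the stated multiplicities. Its orthonormal eigenvectors satisfy

$$\|(H-E_i)\psi_i\|=O(N^{-3-m/2}),\qquad\|\Lambda\psi_i\|=O(N^2).\tag{16}$$

Here $\Lambda=(x\cdot D_x+D_x\cdot x)/2$ generates dilations. It is $O(h^{-1})$ on each packet, and $\mathcal I$ contributes at most $\epsilon^{-2}$. This proves statement 1.

It remains to show that these states force resonances. The scaled Hamiltonian is $H_\theta=-\frac12e^{-2i\theta}\Delta+e^{-i\theta}V$. Its essential spectrum consists of rays in the direction $e^{-2i\theta}$ from the thresholds $\mathcal T=\{0\}\cup\{-1/4j^2\}$ [10]. We prove the following criterion.

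*Take a fixed number of orthonormal states $\psi_i$ of one symmetry type, and energies $E_i\in[-1,0)$. Let $d$ be small and $0<\eta\le d^3/16$. Suppose that*

$$\operatorname{dist}(E_i,\mathcal T)\ge d,\qquad\|\Lambda\psi_i\|\le1/d,\qquad\|(H-E_i)\psi_i\|\le\delta=c_*d^{14}\eta^3,\tag{17}$$

*with $c_*>0$ a sufficiently small constant. Then there are resonances $z_i$ of that type, counted with multiplicity, with $|z_i-E_i|\le2\eta$.*

Put $\theta=d^2$ and let $E$ be one of the $E_i$. We work in the region $|z-E|<d/4$, $\operatorname{Im}z>-d^3/4$. The constants implied by $\lesssim$ do not depend on $d$, $\eta$ or $E$.

The first step is a bound for the scaled dimer Hamiltonian $\mathsf h_\theta$:

$$\|(\mathsf h_\theta-w)^{-1}\|\lesssim1/\operatorname{dist}(w,\mathcal T)\qquad\text{for }\operatorname{Re}w\le-d/2.\tag{18}$$

The difference $\mathsf h_\theta-\mathsf h_0$ is $O(\theta)$ relative to $\mathsf h_0$. A Neumann series gives Eq. (18) outside discs of radius $O(\theta)$ around the dimer levels. These discs are disjoint, since the relevant spacings are $\gtrsim d^{3/2}\gg\theta$. By continuity, the spectral projection of the $j$th disc has rank $j^2$, and the scaled hydrogenic eigenfunctions exhaust it. The resolvent thus has only a simple pole there. The maximum principle for $(w+1/4j^2)(\mathsf h_\theta-w)^{-1}$ gives Eq. (18) inside the disc.

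Let $R_{ij}(z)$ be the resolvent of $H_\theta$ with only the interaction of the pair $ij$ kept. When the third particle has kinetic energy $\kappa\ge0$, it reduces to the dimer resolvent at $w=z-e^{-2i\theta}\kappa$. If $\kappa\le d/2$, then $\operatorname{dist}(w,\mathcal T)\ge d/4$. Otherwise $\operatorname{Im}w\ge d^3/4$. Hence $\|R_{ij}(z)\|\lesssim d^{-3}$, however many channels are open. By ellipticity the same bound holds for $\nabla R_{ij}$.

The second step joins the channels with the usual many-body partition of unity [17],

$$\chi_0^2+\sum_{i<j}\chi_{ij}^2=1,$$

varying on a length scale $R$. Here $\chi_0$ is supported in $|x|<2R$, and on the support of $\chi_{ij}$ the other two distances are $\gtrsim R$. On the ball $|x|<3R$ impose Dirichlet conditions. There $\operatorname{Re}H_\theta\ge-\Delta/4-\text{const}$. Adding $W_0=\kappa_0\mathbf 1(-\Delta\le4\kappa_0)$, with a large fixed $\kappa_0$, makes $R_0=(H_\theta+W_0-z)^{-1}$ and $\nabla R_0$ uniformly bounded. The rank of $W_0$ is $O(R^6)$.

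With $\mathcal R=\chi_0R_0\chi_0+\sum\chi_{ij}R_{ij}\chi_{ij}$ we have

$$(H_\theta-z)\mathcal R=1+\mathcal E-\chi_0W_0R_0\chi_0,\qquad\|\mathcal E\|\lesssim R^{-1}d^{-3},$$

where $\mathcal E$ collects the commutators and the omitted interactions. Take $R$ to be a large multiple of $d^{-3}$, so that $\|\mathcal E\|\le1/2$. Then $W_1=\chi_0W_0R_0\chi_0(1+\mathcal E)^{-1}$ has norm $O(1)$ and rank $O(d^{-18})$.

The numerical range of $H_\theta$ lies below a line $\operatorname{Im}z=\kappa_1\theta$, with $\kappa_1$ fixed. At $z_0=E+2i\kappa_1\theta$ the resolvent is therefore bounded by $1/\kappa_1\theta$. Moreover,

$$(H_\theta-z)\big[\mathcal R(1+\mathcal E)^{-1}+(H_\theta-z_0)^{-1}W_1\big]=1+W,\qquad W=(z_0-z)(H_\theta-z_0)^{-1}W_1.$$

On the disc $\Omega=\{|z-z_0|<2\kappa_1\theta+d^3/4\}$, the holomorphic family $W$ has norm $O(1)$ and rank $O(d^{-18})$, and $W(z_0)=0$. Both $\det(1+W)$ and $\det(1+W)(1+W)^{-1}$ are bounded by $e^{O(d^{-18})}$. For a large fixed $\kappa_2$, the function

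$$G(z)=\kappa_2d^{-18}-\log|\det(1+W(z))|$$

is therefore nonnegative and superharmonic, and it exceeds $2+\log\|(H_\theta-z)^{-1}\|$. The mean value inequality gives

$$\int_\Omega G\le|\Omega|\,G(z_0)\lesssim d^{-14}.\tag{19}$$

The third step brings in the states. Take any subset of the indices $i$, and suppose that the union of their discs $|z-E_i|\le2\eta$ contains fewer resonances than there are indices. For a unit combination $\psi$ of these $\psi_i$, put $\tilde\psi=\mathbf 1(|\Lambda|\le1/\theta)\psi$. Then $\|\psi-\tilde\psi\|\lesssim d$ and $\|e^{\pm\theta\Lambda}\tilde\psi\|\le e$. The function

$$f(z)=\langle\tilde\psi,(H-z)^{-1}\tilde\psi\rangle=\langle e^{\theta\Lambda}\tilde\psi,(H_\theta-z)^{-1}e^{-\theta\Lambda}\tilde\psi\rangle$$

continues meromorphically from the upper half-plane. By counting dimensions, we can choose $\psi$ so that the spectral projection onto those resonances annihilates $e^{-\theta\Lambda}\tilde\psi$. Then $f$ has no pole in any of the discs. Choose $i$ with $|\langle\psi_i,\tilde\psi\rangle|\gtrsim1$, and set $E=E_i$.

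Since $\log|f|\le G$ and $\log|f|$ is subharmonic in that disc, Eq. (19) gives

$$\log|f|\le M=\text{const}\cdot d^{-14}\eta^{-2}\qquad\text{for }|z-E|\le\eta.$$

On the line $\operatorname{Im}z=\eta/M$, self-adjointness gives $|f|\le M/\eta$. Consider the half-disc of radius $\eta/2$ below this line, centered above $E$. Seen from $E+i\delta$, its arc has harmonic measure $O(1/M)$. The two-constants theorem yields

$$|f(E+i\delta)|\lesssim M/\eta\lesssim d^{-14}\eta^{-3}.\tag{20}$$

On the other hand, Eq. (17) gives $|\langle\psi_i,\tilde\psi\rangle|\le2\delta\|(H-E-i\delta)^{-1}\tilde\psi\|$, and hence

$$\operatorname{Im}f(E+i\delta)=\delta\,\|(H-E-i\delta)^{-1}\tilde\psi\|^2\gtrsim1/\delta.$$

For small $c_*$ this contradicts Eq. (20). Every subfamily of discs thus contains at least as many resonances as it has members. Hall's matching theorem assigns a separate resonance to each $i$, which proves the criterion.

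Finally, we apply the criterion to the figure-eight states. Under the condition in statement 2, the energies (2) lie at a distance $\gtrsim N^{-7/2}$ from $\mathcal T$. We may assume $\gamma\ge13$, and we take $d=N^{-4}$ and $\eta=N^{-\gamma}/2$. By Eq. (16), the hypotheses (17) hold for large $N$ as soon as

$$3+m/2>56+3\gamma.$$

The value $m=349$ allows $\gamma=40$, and arbitrary $m$ allows arbitrary $\gamma$.

Within a series, $N/\sqrt C$ advances in steps of $6/\sqrt C\approx1.02025$. If this number is irrational, equidistribution shows that the excluded $n$ have density zero. If it is rational, its denominator is at least $50$, because it lies strictly between $1$ and $50/49$. The fractional parts then cycle through at least $50$ values, of which at most one is excluded for large $N$. This completes the proof of statements 1–3.

The result is asymptotic. It does not give the value of $n$ at which the series sets in, a lower bound on the widths, or a list of all resonances of $H$. It concerns the pure $1/r$ model, which describes the fermion-mediated force only while the orbit is much smaller than the Fermi wavelength. At large $N$ this is a regime where dimers exist. The construction also has no counterpart for the circular three-body orbit, which is linearly unstable for equal masses [18].

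Long-lived figure-eight states thus do not require the absence of dimers invoked in Ref. [3]. Although many decay channels are open, the stability of the classical orbit confines the particles for a number of revolutions that, in almost every series, grows faster than any power of $n$.

---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] D. Wintgen, K. Richter and G. Tanner, Chaos **2**, 19 (1992).

[3] S. Fisher, O. Ogunnaike and L. Levitov, arXiv:1912.06128.

[4] C. Moore, Phys. Rev. Lett. **70**, 3675 (1993); A. Chenciner and R. Montgomery, Ann. Math. **152**, 881 (2000).

[5] T. Kapela and P. Zgliczyński, Nonlinearity **16**, 1899 (2003).

[6] C. Simó, Contemp. Math. **292**, 209 (2002); T. Kapela and C. Simó, Nonlinearity **20**, 1241 (2007).

[7] T. Kapela and C. Simó, Nonlinearity **30**, 965 (2017); arXiv:1105.3235.

[8] G. E. Roberts, Ergodic Theory Dynam. Systems **27**, 1947 (2007).

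[9] G. Maissouradze, *Morse indices and angular momentum of the Newtonian figure-eight*, arXiv:2612.29181.

[10] E. Balslev and J. M. Combes, Commun. Math. Phys. **22**, 280 (1971).

[11] W. H. Miller, J. Chem. Phys. **63**, 996 (1975); J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976); V. Guillemin, Duke Math. J. **83**, 287 (1996).

[12] V. P. Maslov, *The Complex WKB Method for Nonlinear Equations I* (Birkhäuser, 1994); O. Yu. Shvedov, arXiv:hep-th/0111265; V. Guillemin, A. Uribe and Z. Wang, arXiv:1511.01241.

[13] J. M. Robbins, Phys. Rev. A **40**, 2128 (1989); D. J. Papoular and B. Zumer, arXiv:2404.18265.

[14] S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998); P. Stefanov, Duke Math. J. **99**, 75 (1999).

[15] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967); J.-L. Basdevant, A. Martin and J.-M. Richard, Nucl. Phys. B **343**, 60 (1990).

[16] R. Bott, Commun. Pure Appl. Math. **9**, 171 (1956); Y. Long, *Index Theory for Symplectic Paths with Applications* (Birkhäuser, 2002).

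[17] W. Hunziker and I. M. Sigal, J. Math. Phys. **41**, 3448 (2000).

[18] E. J. Routh, Proc. London Math. Soc. **6**, 86 (1875).
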